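\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\spn}{span}
\def\ld{\mathord{\backslash}}
\def\rd{\mathord{/}}

\title{Lattice-ordered Groups, Kites and B\'ezout Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06F15, 16W60; Secondary 06D35, 16K40, 16U30}
\keywords{$\ell$-group, group of divisibility, B\'ezout domain, duo ring,
free field, valuation, stable matching, pseudo MV-algebra, kite}

\begin{document}

\begin{abstract}
We prove that every $\ell$-group, Abelian or not, is the group of
divisibility of a duo B\'ezout domain. This extends the
Krull--Kaplansky--Jaffard--Ohm theorem to all $\ell$-groups. The main step is
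the construction of a valuation of the free skew field with values in the free
$\ell$-group, by means of a stable matching theorem for linear maps. As an
application, every pseudo MV-algebra and every kite is the algebra of finitely
generated ideals of a duo B\'ezout ring.
\end{abstract}

\maketitle

\section{Introduction}

Residuated lattices were introduced by Ward and Dilworth \cite{WaDi} as an
abstraction of the arithmetic of ideals of a ring. Many of those met in fuzzy
logic are built from lattice-ordered groups ($\ell$-groups). Dvure\v{c}enskij
\cite{Dvu} proved that pseudo MV-algebras are intervals in $\ell$-groups.
Dvure\v{c}enskij and Kowalski \cite{DvKo}, generalizing an example of Jipsen
and Montagna \cite{JiMo}, obtained further pseudo BL-algebras, called
\emph{kites}, by joining powers of the two cones of an $\ell$-group.

In the commutative case, $\ell$-groups lead back to rings. By the
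Krull--Kaplansky--Jaffard--Ohm theorem, every Abelian $\ell$-group is the group
of divisibility of a B\'ezout domain (see \cite{Kru,Jaf,Ohm} and
\cite[Thm III.5.3]{FuSa}). Whether an arbitrary $\ell$-group arises in this way
from a noncommutative domain has remained unknown. The power series of Mal'cev
\cite{Mal} and Neumann \cite{Neu} settle the case of totally ordered groups.
Iberkleid and McGovern \cite{IbMc} recorded in 2009 that no realization was
known in general, and gave a substitute in which a quantale takes the place of
the ring. We know of no later solution. Rings whose lattice of \emph{all} ideals
is an MV-algebra, a pseudo MV-algebra or a pseudo BL-algebra were studied in
\cite{BeDi,KLN,AFFN}, but only complete algebras can occur there.

The classical proof takes the field of fractions of the group algebra $k[G]$.
Every left-orderable group embeds in an $\ell$-group, so repeating this proof
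would require a positive solution of Mal'cev's problem on embedding group
algebras of left-orderable groups in skew fields. That problem is open (cf.\
\cite{MgDo}). The work on it closest to our subject is that of Dubrovin
\cite{Dub}, Brungs and Dubrovin \cite{BrDu}, and Gr\"ater \cite{Gra}, which
concerns particular left-ordered groups and Conradian orders.

In this paper we prove that \emph{every $\ell$-group is the group of
divisibility of a duo B\'ezout domain} (Theorem~\ref{main}). We avoid Mal'cev's
problem, and do not solve it. The group has to be a quotient of the
multiplicative group of a skew field, and it need not be a subgroup. So it is
enough to show that \emph{the free skew field has a valuation with values in the
free $\ell$-group} (Theorem~\ref{free}). To construct it, we let the generators
act on a chain and assign points of the chain to the rows and columns of a
linear matrix. For translations of the integers, such weights are used to
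compute degrees of determinants, in the work of Murota \cite{Mur} and, for
noncommuting variables, of Hirai \cite{Hir} (see also \cite{HIOS}). There the
weights are found by optimizing their sum. On a general chain there is no sum,
and we find them as a stable matching instead.

Section 2 fixes notation and states the results we quote. Section 3 proves a
stable matching theorem for linear maps. Section 4 introduces weighted
representations of rational functions. The valuation of the free field is
constructed in Section 5, and the main theorem is deduced in Section 6.
Section 7 applies it to total valuation rings, pseudo MV-algebras and kites.

\section{Basic notions and notation}

Rings are associative with $1$, and $k$ is a fixed commutative field. The
identity of an $\ell$-group $\mathbf G$ is $e$, and its cones are $G^+$ and
$G^-$. The order automorphisms of a chain $\Omega$ act on the left, and form an
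$\ell$-group $\Aut(\Omega)$ under the pointwise order. By Holland's theorem
\cite{Hol}, every $\ell$-group embeds in some $\Aut(\Omega)$.

A ring $R$ is \emph{duo}, or \emph{invariant}, if $aR=Ra$ for all $a\in R$. A
duo ring is \emph{B\'ezout} if its finitely generated ideals are principal. A
duo domain $D$ is an Ore domain, and its unit group $D^\times$ is normal in the
multiplicative group $K^\times$ of its skew field of fractions. The \emph{group
of divisibility} of $D$ is $K^\times/D^\times$, ordered by $aD^\times\le
bD^\times$ iff $aD\subseteq bD$. If $D$ is B\'ezout, it is an $\ell$-group. The
reverse order is also in use. The choice does not affect our main theorem,
because the order dual of an $\ell$-group is an $\ell$-group.

A \emph{valuation} of a skew field $K$ in an $\ell$-group $\mathbf G$ is a group
homomorphism $|\cdot|\colon K^\times\to G$ such that
$$|a+b|\le |a|\vee|b|.$$
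Here $|0|$ is regarded as an extra element below all of $G$.

Let $X$ be a set. We write $F$ for the free group on $X$ and $\mathbf L$ for the
free $\ell$-group on $X$. From now on, $K$ is the \emph{free field} on $X$, that
is, the universal skew field of fractions of the free algebra $k\langle
X\rangle$. Every permutation of $X$ extends uniquely to automorphisms of $F$, of
$\mathbf L$, and of the $k$-algebra $K$. Elements of $X\cup\{1\}$ are called
\emph{letters}. A \emph{linear matrix} is a finite sum $A=\sum_y A_y\,y$, where
$y$ runs over letters and the $A_y$ are $n\times n$ matrices over $k$. It is
\emph{full} if it is invertible over $K$. We need two facts about $K$.

\begin{theorem}\label{cohn}
\leavevmode
\begin{enumerate}
\item An $n\times n$ linear matrix $A$ is full if and only if
$\dim\sum_yA_yN\ge\dim N$ for every subspace $N$ of $k^n$.
\item Every $f\in K$ can be written as $\varphi A^{-1}w$, where $A$ is a full
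linear matrix, $\varphi$ is a row over $k$, and $w$ is a column over $k$.
\end{enumerate}
\end{theorem}

Part (1) restates Cohn's theorem that a linear matrix which is not full is
associated over $k$ to a hollow matrix \cite[Cor.~6.3.6]{Coh}. For (2) see
\cite[Section 1]{CoRe}. Both are recalled in \cite[Section 1]{Sch}. Notice that
the criterion in (1) is unaffected by enlarging $X$.

A triple $\pi=(\varphi,A,w)$ as in (2) is a \emph{representation} of $f$. Its
\emph{bordered matrix} is
$$B=\begin{pmatrix}A&w\\ \varphi&0\end{pmatrix}.$$
The Schur complement of $A$ in $B$ is $-f$. Hence $B$ is full iff $f\ne0$. In
that case $\pi^*=(-\varepsilon^{T},B,\varepsilon)$ is a representation of
$f^{-1}$, where $\varepsilon$ is the last standard basis column.

An \emph{$F$-chain} is a nonempty chain on which $F$ acts by order
automorphisms; the letter $1$ acts as the identity. We regard $F$-chains as
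first-order structures, with $\le$ and a unary operation for each element of
$F$. An \emph{$F$-continuum} is a complete, densely ordered $F$-chain with
endpoints $\bot<\top$. It is compact and connected in the order topology, and
$F$ acts on it by homeomorphisms fixing $\bot$ and $\top$. Every $F$-chain
$\Gamma$ embeds in an $F$-continuum, namely in the Dedekind--MacNeille
completion of the lexicographic product $\Gamma\times\mathbb Q$, with $F$ acting
on the first factor.

\section{Stable matchings}

Let $U$ and $W$ be finite-dimensional vector spaces over $k$. Let $C$ be a
nonempty finite set with two linear orders $<_s$ and $<_t$, and let $T_c\colon
U\to W$ be a linear map for each $c\in C$.

\begin{definition}
A \emph{stable matching} consists of a basis $u_1,u_2,\dots$ of $U$, a basis
$w_1,w_2,\dots$ of $W$, an integer $0\le r\le\min(\dim U,\dim W)$, and elements
$c_1,\dots,c_r\in C$, not necessarily distinct, such that for all $j$ and all
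$c\in C$:
\begin{enumerate}
\item[(M1)] if $j\le r$, then $T_{c_j}u_j=w_j$;
\item[(M2)] if $j>r$, or if $j\le r$ and $c<_sc_j$, then
$T_cu_j\in\spn\{w_i\colon i\le r,\ c<_tc_i\}$.
\end{enumerate}
It is \emph{perfect} if $r=\dim U=\dim W$.
\end{definition}

One may think of $C$ as a set of contracts, with $U$ preferring those that are
small in $<_s$, and $W$ those that are large in $<_t$. Then (M2) says that no
contract blocks the matching. When all the summands below have dimension one,
the next theorem is the theorem of Gale and Shapley \cite{GaSh}. The proof
adapts the fixed point method that Fleiner \cite{Fle} used for matroids.

\begin{theorem}\label{stable}
Let $U$ and $W$ be given as direct sums of subspaces. Suppose that each $T_c$
vanishes on all summands of $U$ except at most one, and has its image in one
summand of $W$. Then there is a stable matching in which every basis vector lies
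in a summand.
\end{theorem}

\begin{proof}
For a family $(U_c)_{c\in C}$ of subspaces of $U$, put
$$W'_c=\sum_{d>_tc}T_dU_d,\qquad \widehat U_c=\bigcap_{d<_sc}T_d^{-1}(W'_d).$$
The map $(U_c)\mapsto(\widehat U_c)$ is monotone on a complete lattice, so it
has a fixed point $(U_c)$. For this family put
$$U'_c=U_c\cap T_c^{-1}(W'_c),\qquad W_c=W'_c+T_cU_c.$$
Then $T_c$ induces an isomorphism $U_c/U'_c\to W_c/W'_c$.

If $c$ is $<_s$-least, then $U_c=U$, and if $d$ is the $<_s$-successor of $c$,
then $U'_c=U_d$. Likewise, $W'_c=0$ if $c$ is $<_t$-greatest, and $W'_c=W_d$ if
$d$ is the $<_t$-successor of $c$. So we have two descending filtrations. By the
hypothesis on the maps $T_c$, each of their terms is the sum of its
intersections with the given summands.

For each $c$ choose a basis of $U_c$ modulo $U'_c$ consisting of vectors in
summands. List all these vectors as $u_1,\dots,u_r$, let $c_j$ be the element
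for which $u_j$ was chosen, and put $w_j=T_{c_j}u_j$. The $w_j$ with $c_j=c$
form a basis of $W_c$ modulo $W'_c$. Hence $w_1,\dots,w_r$ are independent, and
$W'_c=\spn\{w_i\colon i\le r,\ c<_tc_i\}$. Complete the $u_j$ by a basis of
$\bigcap_cU'_c$, and complete the $w_i$ to a basis of $W$, again using vectors
in summands. Condition (M1) holds by definition. Under the hypothesis of (M2) we
have $u_j\in U'_c$, and so $T_cu_j\in W'_c$.
\end{proof}

\begin{lemma}\label{perfect}
If the maps $T_c$ admit a perfect stable matching, then
$\dim\sum_cT_cN\ge\dim N$ for every subspace $N$ of $U$.
\end{lemma}

\begin{proof}
Let $U_c$ and $U'_c$ be spanned by the $u_j$ with $c\le_sc_j$ and with
$c<_sc_j$, respectively. Define $W_c$ and $W'_c$ in the same way from the $w_i$
and $<_t$. By (M1) and (M2), $T_c$ induces an isomorphism $U_c/U'_c\to
W_c/W'_c$. With $N'=\sum_cT_cN$, it restricts to an injection
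$$(N\cap U_c)/(N\cap U'_c)\longrightarrow(N'\cap W_c)/(N'\cap W'_c).$$
Summing dimensions over $c$ gives $\dim N\le\dim N'$.
\end{proof}

\section{Weighted representations}

Throughout this section $\Omega$ is an $F$-chain.

\begin{definition}
A \emph{weighting} of an $n\times n$ linear matrix $A$ consists of column
weights $\alpha_1,\dots,\alpha_n\in\Omega$ and row weights
$\beta_1,\dots,\beta_n\in\Omega$ such that
$$(A_y)_{ij}\ne0\quad\text{implies}\quad y\alpha_j\le\beta_i.$$
The \emph{initial matrix} $A^\circ$ is obtained by replacing $(A_y)_{ij}$ with
$0$ whenever $y\alpha_j\ne\beta_i$. The weighting is \emph{tight} if $A^\circ$
is full.
\end{definition}

\begin{lemma}\label{tight}
A linear matrix with a tight weighting is full.
\end{lemma}

\begin{proof}
Give the coordinates of the domain $k^n$ the weights $\alpha_j$, and those of
the codomain the weights $\beta_i$. For a nonzero vector $u$, let $u^\circ$ be
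its nonzero homogeneous component of least weight. For a subspace $N$, let
$N^\circ$ be spanned by the $u^\circ$ with $0\ne u\in N$. This is the graded
space associated with the weight filtration of $N$, so $\dim N^\circ=\dim N$.

Suppose $u^\circ$ has weight $\omega$. Then $A_yu$ has no component of weight
less than $y\omega$, and its component of weight $y\omega$ is $A_y^\circ
u^\circ$. So $A_y^\circ u^\circ$ is either $0$ or $(A_yu)^\circ$. For
$N'=\sum_yA_yN$ it follows that $\sum_yA^\circ_yN^\circ\subseteq(N')^\circ$.
Since $A^\circ$ is full,
$\dim N'=\dim(N')^\circ\ge\dim N^\circ=\dim N$. Now apply Theorem~\ref{cohn}(1).
\end{proof}

\begin{definition}\label{pq}
Let $p,q\in\Omega$. A \emph{$(p,q)$-representation} of $f\in K$ is a
representation $(\varphi,A,w)$ of $f$, with a tight weighting of $A$, such that
$$w_i\ne0\text{ implies }p\le\beta_i,\qquad
\varphi_j\ne0\text{ implies }\alpha_j\le q.$$
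Its \emph{initial value} is $\varphi^\circ(A^\circ)^{-1}w^\circ$, where
$w^\circ$ keeps only the entries of $w$ with $\beta_i=p$, and $\varphi^\circ$
only those of $\varphi$ with $\alpha_j=q$. We write $K(p,q)$ for the set of
elements of $K$ that have a $(p,q)$-representation.
\end{definition}

The intended meaning of $f\in K(p,q)$ is $|f|\,p\le q$.

\begin{lemma}\label{calculus}
For all $p,q,p',q'\in\Omega$ the following hold.
\begin{enumerate}
\item $K(p,q)$ is a $k$-subspace of $K$. It is contained in $K(p',q')$ if
$p'\le p$ and $q\le q'$.
\item $K(q,q')\,K(p,q)\subseteq K(p,q')$.
\item If $f$ has a $(p,q)$-representation with nonzero initial value, then
$f\ne0$ and $f^{-1}\in K(q,p)$.
\item $1\in K(p,q)$ if and only if $p\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The triple $(0,(1),0)$, with both weights $p$, shows that $0\in K(p,q)$. For
scalar multiples, rescale $w$. For sums, take the block diagonal sum of the two
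matrices, and concatenate the rows, the columns and the weights. Notice that the
initial values are then added. The second statement is immediate.

(2) Let $(\varphi,A,w)$ be a $(q,q')$-representation of $f$, and
$(\varphi',A',w')$ a $(p,q)$-representation of $f'$. Then
$$ff'=\begin{pmatrix}\varphi&0\end{pmatrix}
\begin{pmatrix}A&-w\varphi'\\0&A'\end{pmatrix}^{-1}
\begin{pmatrix}0\\w'\end{pmatrix}.$$
The concatenated weights form a weighting, since $w_i\varphi'_j\ne0$ implies
$\alpha'_j\le q\le\beta_i$. The initial matrix is block triangular with full
diagonal blocks, so it is full.

(3) Extend the weighting to the bordered matrix $B$, giving weight $p$ to the
last column and weight $q$ to the last row. Then $B^\circ$ is the bordered
matrix of $(\varphi^\circ,A^\circ,w^\circ)$, which is full by hypothesis. By
Lemma~\ref{tight}, $B$ is full. So $f\ne0$, and $\pi^*$ with these weights is a
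$(q,p)$-representation of $f^{-1}$, where $\pi=(\varphi,A,w)$.

(4) The triple $(1,(1),1)$, with both weights $p$, is a $(p,p)$-representation
of $1$ with initial value $1$. With (1), this proves one implication. Suppose
$1$ has a $(p,q)$-representation with $q<p$. It is also a
$(p,p)$-representation, and as such it has initial value $0$. Subtracting it
from the first one, we get a $(p,p)$-representation of $0$ with initial value
$1$. This contradicts (3).
\end{proof}

For a representation $\pi=(\varphi,A,w)$ of size $n$, let $\Delta_\pi(\Omega)$
be the set of pairs $(p,q)\in\Omega^2$ for which there are $P,Q\in
\mathrm{GL}_n(k)$ and a weighting making $(\varphi Q,PAQ,Pw)$ a
$(p,q)$-representation. In other words, we allow changes of bases.

\begin{lemma}\label{definable}
For every $\pi$ there is an existential formula $\delta_\pi(p,q)$ that defines
$\Delta_\pi(\Omega)$ in every $F$-chain $\Omega$. If $\Omega$ is an
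$F$-continuum, then $\Delta_\pi(\Omega)$ is closed in $\Omega^2$.
\end{lemma}

\begin{proof}
To a $(p,q)$-representation $(\varphi Q,M,Pw)$ with $M=PAQ$, weighted in any
$F$-chain, attach the following system in the unknowns $\alpha_j,\beta_i,p,q$:
\begin{align*}
y\alpha_j&\le\beta_i\ \text{ if }(M_y)_{ij}\ne0,&
y\alpha_j&=\beta_i\ \text{ if }(M^\circ_y)_{ij}\ne0,\\
p&\le\beta_i\ \text{ if }(Pw)_i\ne0,&
\alpha_j&\le q\ \text{ if }(\varphi Q)_j\ne0.
\end{align*}
Only finitely many systems arise, because $A$ involves finitely many letters.
Let $\delta_\pi(p,q)$ say that one of them has a solution $\alpha,\beta$.
Clearly every pair in $\Delta_\pi(\Omega)$ satisfies $\delta_\pi$.

Conversely, suppose the displayed system has a solution in $\Omega$. It is a new
weighting of $M$, and its initial matrix $M'$ retains all the coefficients
retained by $M^\circ$. The original weighting of $M$ is therefore a weighting of
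$M'$ with initial matrix $M^\circ$. By Lemma~\ref{tight}, $M'$ is full. So the
new weighting is tight, and $(p,q)\in\Delta_\pi(\Omega)$.

In an $F$-continuum each system defines a compact subset of $\Omega^{2n+2}$, and
$\Delta_\pi(\Omega)$ is a finite union of projections of these sets.
\end{proof}

\section{Valuations of the free field}

\subsection{Values acting on a continuum}
The next lemma is the central step. We restrict the weights to a finite set,
take a stable matching, and pass to a limit. Crawford and Knoer \cite{CrKn} used
such a limit for matchings with continuous salaries.

\begin{lemma}\label{dichotomy}
Let $\Omega$ be an $F$-continuum, and let $\pi=(\varphi,A,w)$ be a
representation of a nonzero element of $K$. If $p,q\in\Omega$ are not endpoints,
then $(p,q)\in\Delta_\pi(\Omega)$ or $(q,p)\in\Delta_{\pi^*}(\Omega)$.
\end{lemma}

\begin{proof}
Let $A$ have size $n$, and let $Y$ be the finite set of letters occurring in
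$A$. Take two new symbols $z,z'$, and let them act on $\Omega$ as the identity.
Put $U=W=k^n\oplus k\varepsilon$ and
$$T_y=\begin{pmatrix}A_y&0\\0&0\end{pmatrix}\ (y\in Y),\qquad
T_z=\begin{pmatrix}0&w\\0&0\end{pmatrix},\qquad
T_{z'}=\begin{pmatrix}0&0\\ \varphi&0\end{pmatrix}.$$
The bordered matrix of $\pi$ is $B=\sum_{y\in Y}T_y\,y+T_z+T_{z'}$.

For a finite set $S\subseteq\Omega$, let
$$C_S=(Y\times S)\cup\{(z,p),(z',q)\}.$$
For $c=(y,\omega)\in C_S$ put $T_c=T_y$, $s(c)=\omega$ and $t(c)=y\omega$.
Choose linear orders $<_s$ and $<_t$ on $C_S$ for which $s$ and $t$,
respectively, are weakly increasing. Theorem~\ref{stable} gives a stable
matching whose basis vectors lie in $k^n$ or in $k\varepsilon$. Let $u_{j_0}$
and $w_{i_0}$ be the ones in $k\varepsilon$. For $1\le m\le n+1$ define
$$(\alpha^S_m,\beta^S_m)=\begin{cases}(s(c_m),t(c_m))&\text{if }m\le r,\\
(\top,\bot)&\text{if }m>r.\end{cases}$$
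From now on, the matrices of the maps $T_y$, for $y\in Y\cup\{z,z'\}$, are taken
in the bases of the matching.

Let $y_m$ be the first coordinate of $c_m$. There are only finitely many
possibilities for $r,i_0,j_0,y_1,\dots,y_r$ and the positions of the nonzero
entries of these matrices. Direct the finite subsets of $\Omega$ by inclusion.
By compactness, there is a subnet on which all these data are constant and
$(\alpha^S,\beta^S)$ converges, say to $(\alpha,\beta)$. Then
$$y_m\alpha_m=\beta_m\ \text{ for }m\le r,\qquad
(\alpha_m,\beta_m)=(\top,\bot)\ \text{ for }m>r.$$
Moreover, for $m\le r$, condition (M1) shows that $m=j_0$ iff $c_m=(z,p)$, and
that $m=i_0$ iff $c_m=(z',q)$.

\medskip
\emph{Claim 1. The following hold:
\begin{enumerate}
\item[(a)] if $y\in Y$ and $(T_y)_{ij}\ne0$, then $y\alpha_j\le\beta_i$;
\item[(b)] if $(T_z)_{ij}\ne0$, then $j=j_0$ and $p\le\beta_i$;
\item[(c)] if $(T_{z'})_{ij}\ne0$, then $i=i_0$ and $\alpha_j\le q$.
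\end{enumerate}}

\medskip
Suppose (a) fails, and choose $\omega$ with $y^{-1}\beta_i<\omega<\alpha_j$. For
some $S$ in the subnet we have $\omega\in S$, $\omega<\alpha^S_j$ and
$\beta^S_i<y\omega$. Then $j$ and $c=(y,\omega)$ satisfy the hypothesis of (M2).
So $i\le r$ and $c<_tc_i$. This gives $y\omega\le\beta_i^S$, a contradiction.

In (b), clearly $j=j_0$. Put $c=(z,p)$. If $j_0>r$, then (M2) gives $i\le r$ and
$c<_tc_i$. If $j_0\le r$, then $c_{j_0}=c$, and (M1) gives $i=j_0$. In both
cases $p\le\beta^S_i$ for all $S$ in the subnet.

In (c), clearly $i=i_0$. Put $c=(z',q)$. Either $i_0>r$ or $c_{i_0}=c$, so the
conclusion of (M2) fails for $j$ and $c$. Hence $j\le r$ and $c_j\le_sc$, and so
$\alpha_j^S\le q$ for all $S$ in the subnet.

\medskip
\emph{Claim 2. Either $r=n$ and $i_0=j_0=n+1$, or $r=n+1$.}

\medskip
For $\tau\in\{\bot,\top\}$, put
$$J_\tau=\{j\ne j_0\colon\alpha_j=\tau\},\qquad
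I_\tau=\{i\ne i_0\colon\beta_i=\tau\}.$$
For $m\le r$ we have $\alpha_m=\tau$ iff $\beta_m=\tau$. In that case
$m\notin\{i_0,j_0\}$, since $p$ and $q$ are not endpoints. Consequently
$$I_\top=J_\top\cap\{1,\dots,r\},\qquad J_\bot=I_\bot\cap\{1,\dots,r\}.$$
By (a), every $A_y$ maps $\spn\{u_j\colon j\in J_\top\}$ into $\spn\{w_i\colon
i\in I_\top\}$. It also maps $\spn\{u_j\colon j\ne j_0,\ j\notin J_\bot\}$ into
$\spn\{w_i\colon i\ne i_0,\ i\notin I_\bot\}$. As $A$ is full, we obtain
$|J_\top|\le|I_\top|$ and $n-|J_\bot|\le n-|I_\bot|$. Hence $J_\top$ and
$I_\bot$ are contained in $\{1,\dots,r\}$. An index $m>r$ has $\alpha_m=\top$
and $\beta_m=\bot$, so it must equal both $j_0$ and $i_0$. This proves the
claim.

\medskip
Now fix one $S$ in the subnet, together with its matching. For $y\in
Y\cup\{z,z'\}$, obtain $T^\circ_y$ from $T_y$ by replacing with $0$ the entries
$(i,j)$ for which $y\alpha_j\ne\beta_i$. The same matching is stable for the
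maps $T^\circ_{(y,\omega)}=T^\circ_y$. Indeed, (M2) survives the deletion of
entries, and (M1) survives because $y_m\alpha_m=\beta_m$ for $m\le r$.

\medskip\noindent
\emph{Case 1.} $r=n$. Restrict the maps to $k^n$ and the contracts to $Y\times
S$. The matching becomes perfect. By (a), the first $n$ column and row weights
form a weighting of $A$ in the new bases. By Lemma~\ref{perfect} and
Theorem~\ref{cohn}(1), it is tight. Statements (b) and (c) are the remaining
conditions of Definition~\ref{pq}. So $(p,q)\in\Delta_\pi(\Omega)$.

\medskip\noindent
\emph{Case 2.} $r=n+1$. Then $\alpha_{j_0}=p$ and $\beta_{i_0}=q$. By Claim 1,
$(\alpha,\beta)$ is a weighting of $B$ in the new bases, with initial matrix
$B^\circ=\sum_{y\in Y}T^\circ_y\,y+T^\circ_z+T^\circ_{z'}$. By
Lemma~\ref{perfect} and Theorem~\ref{cohn}(1), the matrix
$$\sum_{y\in Y}T^\circ_y\,y+T^\circ_z\,z+T^\circ_{z'}\,z'$$
is invertible over the free field on $X\cup\{z,z'\}$. It is obtained from
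$B^\circ$ by multiplying column $j_0$ on the right by $z$, and row $i_0$ on the
left by $z'$. So $B^\circ$ is invertible over that field, and hence full by
Theorem~\ref{cohn}(1). Finally, $\varepsilon$ is a multiple of $w_{i_0}$, and
$\varepsilon^T$ vanishes on $u_j$ for $j\ne j_0$. So
$(q,p)\in\Delta_{\pi^*}(\Omega)$.
\end{proof}

\begin{theorem}\label{continuum}
For every $F$-continuum $\Omega$, the formula
$$|f|_\Omega\,p=\min\{q\in\Omega\colon f\in K(p,q)\}$$
defines a valuation of $K$ in $\Aut(\Omega)$. Moreover:
\begin{enumerate}
\item if $\pi$ represents $f\ne0$, then $|f|_\Omega\,p=q$ if and only if
$\delta_\pi(p,q)$ and $\delta_{\pi^*}(q,p)$ hold;
\item if $f=\sum_ya_yy$ is a nonzero $k$-linear combination of letters, then
$|f|_\Omega\,p=\max\{yp\colon a_y\ne0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\pi$ represent $f\ne0$, and let $p\in\Omega$. We first show that the sets
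$$Q_1=\{q\colon(p,q)\in\Delta_\pi(\Omega)\},\qquad
Q_2=\{q\colon(q,p)\in\Delta_{\pi^*}(\Omega)\}$$
meet. Giving all rows and columns of a full matrix the same endpoint as weight
is a tight weighting, since nothing is deleted. If $p$ is an endpoint, this
shows $p\in Q_1\cap Q_2$. Otherwise it shows $\top\in Q_1$ and $\bot\in Q_2$,
and then $Q_1\cup Q_2=\Omega$ by Lemma~\ref{dichotomy}. Both sets are closed by
Lemma~\ref{definable}, and $\Omega$ is connected. So they meet.

In particular, there is a $q$ with
$$f\in K(p,q)\quad\text{and}\quad f^{-1}\in K(q,p).\eqno(*)$$
For any such $q$, if $f\in K(p,q')$, then $1=ff^{-1}\in K(q,q')$, and so $q\le
q'$ by Lemma~\ref{calculus}. Thus the minimum exists and is the only $q$
satisfying $(*)$. This also proves (1).

By Lemma~\ref{calculus}(1), the map $|f|_\Omega$ is order-preserving. By the
symmetry of $(*)$, it has inverse $|f^{-1}|_\Omega$. Applying
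Lemma~\ref{calculus}(2) to both halves of $(*)$ gives
$|fg|_\Omega=|f|_\Omega|g|_\Omega$. If $q=\max(|f|_\Omega\,p,|g|_\Omega\,p)$,
then $f+g\in K(p,q)$, so $|f+g|_\Omega\le|f|_\Omega\vee|g|_\Omega$.

For (2), give the $1\times1$ matrix $(f)$ the column weight $p$ and the row
weight $q=\max\{yp\colon a_y\ne0\}$. Then $(1,(f),1)$ is a
$(q,p)$-representation of $f^{-1}$ with nonzero initial value. By
Lemma~\ref{calculus}(3), $(*)$ holds.
\end{proof}

\subsection{Values in the free $\ell$-group}
The action of $F$ on an $F$-chain $\Omega$ extends to an $\ell$-group
homomorphism $\mathbf L\to\Aut(\Omega)$. We now show that $|f|_\Omega$ is given
by an element of $\mathbf L$ that does not depend on $\Omega$. The argument has
the shape of the lattice form of the Stone--Weierstrass theorem.

\begin{theorem}\label{free}
There is a valuation $|\cdot|_{\mathbf L}$ of the free field $K$ in the free
$\ell$-group $\mathbf L$ such that
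$$\Bigl|\sum_ya_yy\Bigr|_{\mathbf L}=\bigvee\{y\colon a_y\ne0\}$$
for every nonzero $k$-linear combination of letters, where $1$ is read as $e$ on
the right. It commutes with all permutations of $X$.
\end{theorem}

\begin{proof}
Fix $f\in K^\times$ and a representation $\pi$ of $f$. By a \emph{point} we mean
a pair $(\Omega,p)$, where $\Omega$ is an $F$-continuum and $p\in\Omega$. We
write $v(p)$ for $|f|_\Omega\,p$. Let $\gamma(p,q)$ be the conjunction of
$\delta_\pi(p,q)$ and $\delta_{\pi^*}(q,p)$. By Theorem~\ref{continuum}(1), it
defines the graph of $v$ in every $F$-continuum. Being existential, it is
preserved by embeddings of $F$-chains.

\medskip
\emph{Claim 1. For any points $(\Omega_1,p_1)$ and $(\Omega_2,p_2)$ there is a
$g\in F$ with $gp_1\ge v(p_1)$ and $gp_2\le v(p_2)$.}

\medskip
Order the disjoint union of $\Omega_1$ and $\Omega_2$ as follows. Keep the two
given orders. For $a\in\Omega_1$ and $b\in\Omega_2$, put $a<b$ if
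$$a\le gp_1\ \text{ and }\ gp_2\le b\quad\text{for some }g\in F,$$
and put $b<a$ otherwise. The displayed condition is preserved when $a$ decreases
or $b$ increases. So there is no cycle of length three, and we have a linear
order. It is $F$-invariant, and $p_1<p_2$. Embed this $F$-chain in an
$F$-continuum $\Omega$. Since $\gamma$ is preserved, $|f|_\Omega$ maps $p_i$ to
$v(p_i)\in\Omega_i$ for $i=1,2$. As $|f|_\Omega$ is an order automorphism,
$v(p_1)<v(p_2)$. By the definition of the order, this is the claim.

\medskip
\emph{Claim 2. Let $\Sigma$ be a set of quantifier-free formulas in $p,q$. If
every finite subset of $\Sigma$ is satisfied by $(p,v(p))$ at some point, then
so is $\Sigma$.}

\medskip
By the compactness theorem, $\Sigma\cup\{\gamma\}$ is satisfied in some
$F$-chain. It remains satisfied when that chain is embedded in an $F$-continuum.
This proves the claim.

\medskip
Let $M\subseteq L$ be the set of nonempty finite meets $\mu$ of group words such
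that $\mu p\le v(p)$ at all points. Take any point $(\Omega_1,p_1)$. By Claim 1,
the set of formulas
$$\{\,gp>q\ \colon\ g\in F,\ gp_1\ge v(p_1)\,\}$$
is not satisfied by $(p,v(p))$ at any point. By Claim 2, the same is true of a
finite subset. The meet $\mu$ of the corresponding words belongs to $M$, and
$\mu p_1=v(p_1)$.

It follows that $\{\mu p<q\colon\mu\in M\}$ is not satisfied by $(p,v(p))$ at
any point. By Claim 2 again, there are $\mu_1,\dots,\mu_m\in M$ whose join acts
as $|f|_\Omega$ on every $F$-continuum $\Omega$. Call this join $|f|_{\mathbf
L}$.

By Holland's theorem, $\mathbf L$ acts faithfully on some $F$-chain, and hence
on an $F$-continuum containing it. So $|f|_{\mathbf L}$ is uniquely determined.
Applying Theorem~\ref{continuum} to that continuum shows that $|\cdot|_{\mathbf
L}$ is a valuation with the stated values. It commutes with permutations of $X$,
because its characterization is invariant under renaming the generators.
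\end{proof}

\section{Groups of divisibility}

To pass from a valuation to a B\'ezout domain we need a substitute for Gauss's
lemma. It comes from the symmetry between the generators of the free field.

\begin{lemma}\label{gauss}
For every $\ell$-group $\mathbf G$ there are a free field $K$ over $k$, on
$\max(|G|,\aleph_0)$ generators, and a surjective valuation $|\cdot|\colon
K^\times\to G$, trivial on $k^\times$, such that:
\begin{enumerate}
\item for all $a,b\in K^\times$ there is a $z\in K$ with $|z|=e$ and
$|a+bz|=|a|\vee|b|$;
\item for every automorphism $\theta$ of $\mathbf G$ there is a $k$-automorphism
$\sigma$ of $K$ with $|\sigma(a)|=\theta(|a|)$ for all $a\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\{x_g\colon g\in G\}\cup\{z_n\colon n\in\mathbb N\}$. Compose
$|\cdot|_{\mathbf L}$ with the $\ell$-group homomorphism $\mathbf L\to\mathbf G$
given by $x_g\mapsto g$ and $z_n\mapsto e$. The result is a surjective
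valuation, trivial on $k^\times$. For (2), take the automorphism induced by
$x_g\mapsto x_{\theta(g)}$ and $z_n\mapsto z_n$.

For (1), choose distinct $z,z'$ among the $z_n$ that do not occur in given
representations of $a$ and $b$. The automorphism of $K$ that transposes $z$ and
$z'$ fixes $a$ and $b$, and preserves the valuation. So $a+bz$ and $a+bz'$ have
the same value $g$. They are distinct, so both are nonzero. By
Theorem~\ref{free}, $|z-z'|=e$. Hence
$$|b|=|b(z-z')|=|(a+bz)-(a+bz')|\le g,$$
and then $|a|\le|a+bz|\vee|bz|=g$. Since also $g\le|a|\vee|b|$, we have
equality.
\end{proof}

\begin{theorem}\label{main}
A partially ordered group $\mathbf G$ is isomorphic to the group of divisibility
of a duo B\'ezout domain if and only if it is an $\ell$-group. For every field
$k$, the domain can be chosen to be a $k$-algebra of cardinality
$\max(|G|,|k|,\aleph_0)$ whose skew field of fractions is a free field over $k$.
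\end{theorem}

\begin{proof}
Necessity was noted in Section 2. Let $\mathbf G$ be an $\ell$-group, take $K$
as in Lemma~\ref{gauss}, and put
$$D=\{a\in K\colon|a|\le e\}.$$
This is a $k$-subalgebra of $K$. For $a,b\in K^\times$, the conditions
$a^{-1}b\in D$ and $ba^{-1}\in D$ are both equivalent to $|b|\le|a|$. Thus
$$aD=\{b\in K\colon|b|\le|a|\}=Da,$$
and $D$ is duo. With $z$ as in Lemma~\ref{gauss}(1), we get $aD+bD=(a+bz)D$. So
$D$ is B\'ezout.

Given $c\in K^\times$, choose $d$ with $|d|=(|c|\vee e)^{-1}$. Then $d$, $cd$
and $dc$ belong to $D$. So $K$ is the skew field of fractions of $D$, and the
two have the same cardinality. The kernel of the valuation is $D^\times$. By the
description of $aD$ above, the induced group isomorphism $K^\times/D^\times\to
G$ preserves and reflects the order.
\end{proof}

For example, $\Aut(\mathbb R)$ and all simple $\ell$-groups are groups of
divisibility. No identity beyond those valid in all $\ell$-groups holds in the
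groups of divisibility of all duo B\'ezout domains. In particular, these groups
need not be normal-valued.

\section{Applications}

\subsection{Total valuation rings}
A subring $O$ of a skew field $K$ is a \emph{total valuation ring} if $a\in O$
or $a^{-1}\in O$ for every $a\in K^\times$. The sets $aO$, for $a\in K^\times$,
then form a chain on which $K^\times$ acts by left multiplication. The induced
permutation group is the \emph{value group} of $O$ in the sense of Mathiak
\cite{Mat}.

\begin{cor}
Every transitive $\ell$-subgroup $\mathbf G$ of $\Aut(\Omega)$ is isomorphic, as
an ordered permutation group, to the value group of a total valuation ring of a
free field.
\end{cor}

\begin{proof}
Take $K$ as in Lemma~\ref{gauss}, fix $p\in\Omega$, and let $O$ consist of $0$
and all $a\ne0$ with $|a|\,p\le p$. This is a total valuation ring, and
$aO\subseteq bO$ iff $|a|\,p\le|b|\,p$. So $aO\mapsto|a|\,p$ is an order
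isomorphism onto $\Omega$. It carries left multiplication by $c$ to $|c|$.
\end{proof}

\subsection{Pseudo MV-algebras}
An \emph{$\mathrm{FL}_w$-algebra} is a bounded lattice with a monoid operation
whose unit is the top element, and with divisions satisfying
$$xy\le z\quad\text{iff}\quad y\le x\ld z\quad\text{iff}\quad x\le z\rd y.$$
Pseudo BL-algebras and pseudo MV-algebras form varieties of
$\mathrm{FL}_w$-algebras (see \cite[Section 2]{DvKo}). The ideals of a ring $R$
form an $\mathrm{FL}_w$-algebra under sum, intersection, product and the two
ideal quotients. If $R$ is duo and its principal ideals form a subalgebra, we
denote that subalgebra by $\Prin(R)$. Such a ring is B\'ezout, so $\Prin(R)$
consists of all finitely generated ideals.

\begin{lemma}\label{criterion}
Let $\mathbf A$ be an $\mathrm{FL}_w$-algebra, $R$ a ring, and $\|\cdot\|\colon
R\to A$ a multiplicative surjection. Suppose that for all $r,s\in R$:
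\begin{enumerate}
\item[(a)] if $\|r\|\le\|s\|$, then $r\in sR\cap Rs$;
\item[(b)] there is a $t\in rR+sR$ with $\|t\|=\|r\|\vee\|s\|$.
\end{enumerate}
Then $R$ is a duo B\'ezout ring and $\Prin(R)\cong\mathbf A$.
\end{lemma}

\begin{proof}
In $\mathbf A$ a product is below each of its factors. With (a), this gives
$sR=\{r\colon\|r\|\le\|s\|\}=Rs$. So $R$ is duo, and $sR\mapsto\|s\|$ is an
order isomorphism from the principal ideals onto $A$. We have $rR\cdot sR=rsR$,
and $rR+sR=tR$ for $t$ as in (b). An element $x$ lies in $rR\cap sR$ iff
$\|x\|\le\|r\|\wedge\|s\|$. It satisfies $(rR)x\subseteq sR$ iff
$\|x\|\le\|r\|\ld\|s\|$, and similarly on the other side. Thus intersections and
quotients of principal ideals are principal, and all the operations are
preserved.
\end{proof}

By \cite{Dvu}, every pseudo MV-algebra is isomorphic to an interval $[u^{-1},e]$
in an $\ell$-group, with the product $x\cdot y=xy\vee u^{-1}$. This is the usual
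interval $[e,u]$, translated by $u^{-1}$.

\begin{theorem}\label{psmv}
Every pseudo MV-algebra is isomorphic to $\Prin(D/sD)$ for some duo B\'ezout
domain $D$ and some nonzero $s\in D$.
\end{theorem}

\begin{proof}
Let the algebra be $[u^{-1},e]$ in $\mathbf G$. Take $D$ as in the proof of
Theorem~\ref{main}, and choose $s$ with $|s|=u^{-1}$. Then $\|a+sD\|=|a|\vee
u^{-1}$ is a well-defined multiplicative map of $D/sD$ onto $[u^{-1},e]$. By
Lemma~\ref{gauss}(1), each coset has a representative $a$ with $|a|\ge u^{-1}$.
For such representatives $\|a+sD\|=|a|$, so conditions (a) and (b) of
Lemma~\ref{criterion} follow from the corresponding properties of $D$.
\end{proof}

\subsection{Kites}
Let $\mathbf G$ be an $\ell$-group and let $\lambda,\rho\colon J\to I$ be
injections. The kite $K^{\lambda,\rho}_{I,J}(\mathbf G)$ of \cite[Section
3]{DvKo} is the lattice $(G^-)^I$ placed on top of the lattice $(G^+)^J$.
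Multiplication is coordinatewise in the upper part. The product of two elements
of the lower part is the bottom element. For $a\in(G^-)^I$ and $f\in(G^+)^J$,
$$(a\cdot f)_j=a_{\lambda(j)}f_j\vee e,\qquad
(f\cdot a)_j=f_ja_{\rho(j)}\vee e.$$
It is shown there that every kite is a pseudo BL-algebra. We realize it by a
square-zero extension, with the two injections encoded in the left and right
actions on a bimodule.

\begin{theorem}\label{kites}
Every kite is isomorphic to $\Prin(R)$ for some duo B\'ezout ring $R$.
\end{theorem}

\begin{proof}
Enlarge $I$ to a set $I'$ by adding $\max(|I|,\aleph_0)$ elements. The
complements of $\lambda(J)$ and $\rho(J)$ in $I'$ have the same cardinality, so
there is a permutation $\kappa$ of $I'$ with $\kappa\circ\lambda=\rho$. Apply
Lemma~\ref{gauss} to $\mathbf H=\mathbf G^{I'}$ and to the automorphism given by
$\theta(h)_i=h_{\kappa(i)}$. We obtain $K$, a valuation onto $H$, and an
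automorphism $\sigma$ of $K$ with
$$|\sigma(a)|_{\lambda(j)}=|a|_{\rho(j)}\qquad(a\in K^\times,\ j\in J).$$
Define subrings
$$D=\{a\in K\colon|a|\le e\text{ on }I\},\qquad
E=\{a\in K\colon|a|\le e\text{ on }\lambda(J)\}.$$
Both $D$ and $\sigma(D)$ are contained in $E$, and $M=K/E$ is an $E$-bimodule.
Write $\bar m=m+E$, always choosing $m\ne0$. The additive group $R=D\times M$
becomes a ring under
$$(a,\bar m)(b,\bar n)=(ab,\ a\bar n+\bar m\sigma(b)).$$
Define a map from $R$ to the kite by
$$\|(a,\bar m)\|=\begin{cases}
\langle|a|_i\colon i\in I\rangle\in(G^-)^I&\text{if }a\ne0,\\
\langle|m|_{\lambda(j)}\vee e\colon j\in J\rangle\in(G^+)^J&\text{if }a=0.
\end{cases}$$
It is well defined by the valuation inequality, and it is surjective. It is
multiplicative, because for $g\le e$ we have $g(h\vee e)\vee e=gh\vee e$ and
$(h\vee e)g\vee e=hg\vee e$. It remains to verify (a) and (b) of
Lemma~\ref{criterion}.

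\medskip
\emph{Claim. Let $\Lambda\subseteq I$ and $\eta\in H$, and let $c\in K^\times$
satisfy $|c|\le e$ on $\Lambda$. Then there is a $d\in D$ with $|c-d|\le\eta$ on
$\Lambda$.}

\medskip
Choose $a_1,a_2\in K^\times$ with the following values. On $\Lambda$, let
$|a_1|=e$ and $|a_2|=e\wedge\eta$. On $I'\setminus\Lambda$, let
$|a_1|=e\wedge|c|^{-1}$ and $|a_2|=e$. By Lemma~\ref{gauss}(1), there is a $z$
with $|z|=e$ such that $b=a_1+a_2z$ has value $e$. Put $d=b^{-1}a_1c$. Then
$|d|=|a_1||c|\le e$. Also $c-d=b^{-1}a_2zc$ has value $|a_2||c|$, which is at
most $\eta$ on $\Lambda$. This proves the claim.

\medskip
For (a), let $\|r\|\le\|s\|$, where $s=(a,\bar m)$.

\medskip\noindent
\emph{Case 1.} $a\ne0$. Since $aM=M=M\sigma(a)$, we have $sR=aD\times M$ and
$Rs=Da\times M$. The first coordinate of $r$ has value at most $|a|$ on $I$, so
it lies in $aD\cap Da$.

\medskip\noindent
\emph{Case 2.} $a=0$. Then $r=(0,\bar n)$. By Lemma~\ref{gauss}(1), applied to
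$m$ and $1$, we may assume $|m|\ge e$. Then $|n|\le|m|$ on $\lambda(J)$. Apply
the Claim with
$$c=nm^{-1},\qquad\Lambda=\lambda(J),\qquad\eta=|m|^{-1}.$$
It gives $d\in D$ with $n-dm=(c-d)m\in E$, so $r=(d,0)s$. Next, apply it with
$$c=\sigma^{-1}(m^{-1}n),\qquad\Lambda=\rho(J),\qquad
\eta=|\sigma^{-1}(m)|^{-1}.$$
It gives $d'\in D$ with
$n-m\sigma(d')=\sigma\bigl(\sigma^{-1}(m)(c-d')\bigr)\in E$, so $r=s(d',0)$.

\medskip
For (b), let $r=(a,\bar m)$ and $s=(b,\bar n)$. If exactly one of $a,b$ is zero,
then $\|r\|$ and $\|s\|$ are comparable, and $t$ can be taken to be $r$ or $s$.
If both are nonzero, take $t=r+s(z,0)$, where $z$ is given by
Lemma~\ref{gauss}(1) for $a,b$. If both are zero, take
$t=r+s(\sigma^{-1}(z),0)$, where $z$ is given by that lemma for $m,n$.
\end{proof}

Theorems~\ref{psmv} and~\ref{kites} do not extend to all pseudo BL-algebras. In
any ring, $rt\in rsR$ holds iff $t\in sR+\{t'\colon rt'=0\}$. So every
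$\Prin(R)$ satisfies the first of the identities
$$x\ld xy=y\vee(x\ld0),\qquad yx\rd x=y\vee(0\rd x),$$
and, by symmetry, the second. They fail in the three-element G\"odel chain. We
do not know whether every pseudo BL-algebra satisfying both is of the form
$\Prin(R)$.

\begin{thebibliography}{99}

\bibitem{AFFN} S. Atamewoue Tsafack, A. Fobasso Tchinda, Y. Feng, S. Ndjeya,
\emph{A non commutative generalization BL-rings}, arXiv:2104.08907.

\bibitem{BeDi} L. P. Belluce, A. Di Nola, \emph{Commutative rings whose ideals
form an MV-algebra}, Math. Log. Quart. \textbf{55} (2009), 468--486.

\bibitem{BrDu} H. H. Brungs, N. I. Dubrovin, \emph{A classification and examples
of rank one chain domains}, Trans. Amer. Math. Soc. \textbf{355} (2003),
2733--2753.

\bibitem{Coh} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings},
Cambridge University Press, 1995.

\bibitem{CoRe} P. M. Cohn, C. Reutenauer, \emph{On the construction of the free
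field}, Internat. J. Algebra Comput. \textbf{9} (1999), 307--323.

\bibitem{CrKn} V. P. Crawford, E. M. Knoer, \emph{Job matching with
heterogeneous firms and workers}, Econometrica \textbf{49} (1981), 437--450.

\bibitem{Dub} N. I. Dubrovin, \emph{Rational closures of group rings of
left-ordered groups}, Mat. Sb. \textbf{184} (1993), no.~7, 3--48.

\bibitem{Dvu} A. Dvure\v{c}enskij, \emph{Pseudo MV-algebras are intervals in
$\ell$-groups}, J. Aust. Math. Soc. \textbf{72} (2002), 427--445.

\bibitem{DvKo} A. Dvure\v{c}enskij, T. Kowalski, \emph{Kites and pseudo
BL-algebras}, arXiv:1207.2129.

\bibitem{Fle} T. Fleiner, \emph{A fixed-point approach to stable matchings and
some applications}, Math. Oper. Res. \textbf{28} (2003), 103--126.

\bibitem{FuSa} L. Fuchs, L. Salce, \emph{Modules over Non-Noetherian Domains},
Amer. Math. Soc., 2001.

\bibitem{GaSh} D. Gale, L. S. Shapley, \emph{College admissions and the
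stability of marriage}, Amer. Math. Monthly \textbf{69} (1962), 9--15.

\bibitem{Gra} J. Gr\"ater, \emph{Free division rings of fractions of crossed
products of groups with Conradian left-orders}, arXiv:1910.07021.

\bibitem{Hir} H. Hirai, \emph{Computing the degree of determinants via discrete
convex optimization on Euclidean buildings}, SIAM J. Appl. Algebra Geom.
\textbf{3} (2019), 523--557.

\bibitem{HIOS} H. Hirai, Y. Iwamasa, T. Oki, T. Soma, \emph{Algebraic
combinatorial optimization on the degree of determinants of noncommutative
symbolic matrices}, arXiv:2310.15502.

\bibitem{Hol} W. C. Holland, \emph{The lattice-ordered group of automorphisms of
an ordered set}, Michigan Math. J. \textbf{10} (1963), 399--408.

\bibitem{IbMc} W. Iberkleid, W. Wm. McGovern, \emph{A generalization of the
Jaffard--Ohm--Kaplansky theorem}, Algebra Universalis \textbf{61} (2009),
201--212.

\bibitem{Jaf} P. Jaffard, \emph{Contribution \`a l'\'etude des groupes
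ordonn\'es}, J. Math. Pures Appl. \textbf{32} (1953), 203--280.

\bibitem{JiMo} P. Jipsen, F. Montagna, \emph{On the structure of generalized
BL-algebras}, Algebra Universalis \textbf{55} (2006), 227--238.

\bibitem{KLN} A. Kadji, C. Lele, J. B. Nganou, \emph{On a non-commutative
generalization of \L ukasiewicz rings}, arXiv:1410.2617.

\bibitem{Kru} W. Krull, \emph{Allgemeine Bewertungstheorie}, J. Reine Angew.
Math. \textbf{167} (1932), 160--196.

\bibitem{Mal} A. I. Mal'cev, \emph{On the embedding of group algebras in
division algebras}, Dokl. Akad. Nauk SSSR \textbf{60} (1948), 1499--1501.

\bibitem{Mat} K. Mathiak, \emph{Valuations of Skew Fields and Projective
Hjelmslev Spaces}, Lecture Notes in Math. 1175, Springer, 1986.

\bibitem{MgDo} N. Mghirbi, S. Douglas, \emph{Group algebras that are domains but
embed in no division ring}, arXiv:2611.36189.

\bibitem{Mur} K. Murota, \emph{Computing the degree of determinants via
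combinatorial relaxation}, SIAM J. Comput. \textbf{24} (1995), 765--796.

\bibitem{Neu} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer.
Math. Soc. \textbf{66} (1949), 202--252.

\bibitem{Ohm} J. Ohm, \emph{Semi-valuations and groups of divisibility}, Canad.
J. Math. \textbf{21} (1969), 576--591.

\bibitem{Sch} K. Schrempf, \emph{Linearizing the word problem in (some) free
fields}, arXiv:1701.03378.

\bibitem{WaDi} M. Ward, R. P. Dilworth, \emph{Residuated lattices}, Trans. Amer.
Math. Soc. \textbf{45} (1939), 335--354.

\end{thebibliography}

\end{document}
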